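\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb A}\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calA}{\mathcal A}\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}\newcommand{\calO}{\mathcal O}
\newcommand{\bfe}{\mathbf e}\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\alpha}\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}\newcommand{\ep}{\epsilon}
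\newcommand{\lag}{\langle}\newcommand{\rag}{\rangle}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}\DeclareMathOperator{\Ell}{Ell}

\title[Elliptic classes of cluster varieties]{Elliptic classes of cluster varieties of finite type and their Langlands duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Langlands duality exchanges the equivariant and dynamical parameters of elliptic Schubert classes. We prove a duality of this kind for cluster varieties, where no Hecke algebra is available. A convex cone in the tropical space of a cluster variety defines a conical partial compactification, and hence a local elliptic class. Our main result is that, for cluster varieties of finite type and really full rank, dual cones in Langlands dual varieties have the same elliptic class, with the two families of parameters exchanged. It follows that Calabi--Yau complete intersections attached to dual reflexive cones have the same elliptic genus up to sign. This extends the mirror theorem of Borisov and Libgober from toric varieties to cluster varieties. It also follows that the Igusa zeta function of a cone is the Hilbert series of logarithmic forms on its dual.
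\end{abstract}
\maketitle

\section{Introduction}

The elliptic class of a Schubert variety \cite{RW20,KRW20} depends on two families of parameters. The equivariant parameters $z$ come from the torus action, and the dynamical parameters $\la$ record the multiplicities of the boundary divisor. They enter the definition in very different ways. Nevertheless, Rim\'anyi and Weber \cite{RW22} proved that Langlands duality exchanges them, in agreement with 3d mirror symmetry for elliptic stable envelopes \cite{AO21,RSVZ19}. Lenart, Zhao and Zhong \cite{LZZ23} expressed this symmetry as an isomorphism of periodic Hecke modules. Both proofs are inductions along the Weyl group, based on the elliptic Demazure--Lusztig operators.

The quantities being compared make sense without a Weyl group. Up to an explicit factor, the restriction of an elliptic Schubert class to a fixed point is the local Borisov--Libgober class of a transversal slice. This slice is an affine cone. The complement of its boundary is an open Richardson variety, and hence a cluster variety \cite{CGGLSS}. Every cluster variety has a Langlands dual \cite{FG09}, and the slice is only one of its conical partial compactifications. It is natural to ask whether the exchange of $z$ and $\la$ holds for all of them.

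In this paper we prove that it does for cluster varieties of finite type. The next two subsections describe the construction and the results.

\subsection{Elliptic classes of cones}
The input is similar to a root datum. It consists of dual lattices $N,M$ and vectors $n_1,\dots,n_r\in N$, $m_1,\dots,m_r\in M$, such that each family extends to a basis and $B=(\lag n_i,m_j\rag)$ is an exchange matrix of finite type. This defines a cluster variety $U$ of really full rank. Exchanging $(N,n_i)$ with $(M,m_i)$ gives its Langlands dual $U^\vee$. All Cartan--Killing types are allowed, and types $B_r$ and $C_r$ are dual to each other. When $r=0$, the varieties $U$ and $U^\vee$ are dual tori.

A point $p\in M$ labels a cluster monomial $\vartheta_p$ on $U$, and a point $n\in N$ labels a valuation $v_n$. The piecewise bilinear pairing $(n,p)=v_n(\vartheta_p)$ gives a notion of dual convex cones $C\subset M_\bbR$ and $C^\vee\subset N_\bbR$. We put
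\[
Y_C=\Spec\bigoplus_{p\in C\cap M}\bbC\,\vartheta_p .
\]
We consider \emph{admissible} cones (Definition~\ref{def:cone}). For these, $Y_C$ contains $U$ as the complement of a principal divisor, and a torus contracts $Y_C$ to a point. The local elliptic class at this point is a meromorphic function $E_C(z,\la,\hbar)$. Here $z$ lies in the Lie algebra of the torus, and $\la$ lies in the complexified lattice of frozen monomials. Passing from $U$ to $U^\vee$ interchanges these two vector spaces.

\subsection{Elliptic classes and Langlands duality}
Our main result is the following.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:A}
For every admissible cone $C$,
\[
E_C(z,\la,\hbar)=E_{C^\vee}(\la,z,\hbar)=E_{C^\vee}(\la,z,-\hbar).
\]
\end{thm}

No assumption is made on the singularities of $Y_C$ or $Y_{C^\vee}$. In particular, we do not need a crepant resolution or a unimodular triangulation. Two specializations of the parameters give the following consequences.

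\begin{thm}[Theorems~\ref{thm:CY}, \ref{thm:zeta}]\label{thm:B}\
\begin{enumerate}
\item Let $Z$ and $Z^\vee$ be Calabi--Yau complete intersections attached to dual reflexive cones, for instance general anticanonical hypersurfaces in polar dual Fano compactifications. Their singular elliptic genera satisfy
\[
\Ell(Z)=(-1)^{\dim Z}\Ell(Z^\vee).
\]
\item For every admissible cone $C$, the $\chi_y$-realization of the motivic Igusa zeta function of the frozen monomials on $Y_C$ equals the equivariant Euler characteristic of logarithmic forms on a resolution of $Y_{C^\vee}$.
\end{enumerate}
\end{thm}

Thus a single identity has the shape of 3d mirror symmetry at general values of the parameters, and gives mirror symmetry of Calabi--Yau elliptic genera at a special value.

For hypersurfaces in toric varieties, Theorem~\ref{thm:B}(1) is due to Borisov and Libgober \cite{BL00,BL03}. The case $r=0$ of Theorem~\ref{thm:A} is close to their computation, and the new content lies in the case $r>0$. Extending the mirror constructions of Batyrev and Borisov \cite{Ba94,BB97} to cluster varieties is a program of Bossinger, Cheung, Fr\'ias-Medina, Magee and N\'ajera Ch\'avez, described in \cite{FM24}. The underlying convex geometry comes from \cite{GHKK18,CMN22,CMMM25,FM24}. Theorem~\ref{thm:B}(1) shows that in finite type the resulting pairs pass the elliptic genus test. For the open varieties $U$ and $U^\vee$, homological and motivic mirror symmetry were recently established in the larger sink-recurrent class, by Hu and Shende \cite{HS26} and by Liu and Liu \cite{LL26}. The elliptic classes considered here depend in addition on the compactification.

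The proof studies the difference $\Delta(C)$ of the two sides as a function of the cone. We show that it is additive in $C$. By induction on $r$ and a rigidity argument, it depends only on the frozen monomials lying in $C$. By symmetry, it also depends only on the frozen monomials lying in $C^\vee$. When $B\ne0$, these two pieces of data can be varied independently, which forces $\Delta=0$. When $B=0$, the theorem reduces to two identities. They are the instances of the Schubert duality given by the big cells of $SL_2$ and $SL_3$.

The finite type hypothesis is used in an essential way. Most Richardson varieties have infinite cluster type, so Theorem~\ref{thm:A} does not contain the results of \cite{RW22,LZZ23} for a general group. See Remark~\ref{rem:infinite}.

\subsection*{Organization}
In \S~\ref{sec:cluster} we fix conventions on cluster varieties and convex cones. In \S~\ref{sec:ell} we define the elliptic classes, state the main theorem, and verify it in two examples. The analytic properties of the classes are collected in \S~\ref{sec:basic}, and their additivity is proved in \S~\ref{sec:add}. In \S~\ref{sec:freeze} we give criteria for the vanishing of $\Delta$, and in \S~\ref{sec:proof} we prove the main theorem. Its consequences and some examples are in \S~\ref{sec:further}.

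\section{Cluster data and convex cones}\label{sec:cluster}

In this section we recall what we need about cluster algebras of finite type, and we construct the varieties $Y_C$.

\subsection{Cluster data}
\begin{definition}
A \emph{cluster datum} of dimension $d\ge1$ and rank $r$ consists of dual lattices $N,M$ of rank $d$ and vectors $n_1,\dots,n_r\in N$, $m_1,\dots,m_r\in M$. We require that each family extends to a basis, and that $B=(b_{ij})$, $b_{ij}=\lag n_i,m_j\rag$, is a skew-symmetrizable matrix of finite type. The \emph{dual datum} is obtained by exchanging $(N,n_i)$ and $(M,m_i)$.
\end{definition}

Extend the $n_i$ to a basis $n_1,\dots,n_d$, with dual basis $f_1,\dots,f_d$. Let $\calA\subset\bbC[M]$ be the cluster algebra with initial variables $x_i=x^{f_i}$ and extended exchange matrix $(\lag n_i,m_j\rag)_{i\le d,\,j\le r}$, with the frozen variables inverted. Put $U=\Spec\calA$. A different extension only rescales the cluster variables by frozen monomials. The condition on the $m_i$ says that the extended matrix has really full rank. It holds, for example, for principal coefficients.

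For the dual datum we write $y^n$, $\calA^\vee$ and $U^\vee$. Up to the overall sign of the exchange matrix, which does not affect the algebra, this is the Langlands dual of \cite{FG09}. Put
\[
K=\bigcap_{i\le r} m_i^\perp\subset N_\bbR,\qquad K^\vee=\bigcap_{i\le r} n_i^\perp\subset M_\bbR .
\]
The torus $T=(K\cap N)\otimes\bbC^*$ acts on $U$, and $x^p$ has weight $p|_K$. The frozen monomials are the $x^\eta$ with $\eta\in K^\vee\cap M$.

We use the following standard facts; see \cite{FZ03,BFZ05,FZ07,Mu13,GHKK18}.
\begin{enumerate}
\item[(C1)] The algebra $\calA$ is the intersection of the Laurent rings of its finitely many clusters, and $U$ is smooth. The form $\Omega=\bigwedge_i d\log x_i$ is independent of the cluster up to sign. The Laurent expansion of a cluster variable is polynomial in the frozen variables.
\item[(C2)] The cluster monomials, in which frozen variables may have negative exponents, form a basis of $\calA$. They are labelled bijectively by $p\in M$, where $\vartheta_p$ is $x^p$ times a polynomial in $x^{m_1},\dots,x^{m_r}$ with constant term $1$. The labels belonging to one cluster are the lattice points of a cone, called its \emph{chamber}. The chambers form a complete fan with lineality space $K^\vee$. The initial chamber is $\{p:\lag n_i,p\rag\ge0,\ i\le r\}$.
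\item[(C3)] Every cluster variable occurs as $x_k$ in a seed with $b_{kj}\ge0$ for all $j\le r$. Any two clusters containing it are joined by mutations preserving it.
\item[(C4)] Mutation at $k$ replaces $n_k,m_k$ by their negatives, and replaces the other vectors by $n_i+[-b_{ik}]_+n_k$ and $m_i+[b_{ki}]_+m_k$. The new monomials are
\[
x^p(1+x^{m_k})^{-\lag n_k,p\rag},\qquad y^n(1+y^{-n_k})^{-\lag n,m_k\rag},
\]
and the labels of $\vartheta_p$ and $\vartheta_n^\vee$ become
\begin{equation}\label{eq:mut}
p+[\lag n_k,p\rag]_+m_k,\qquad n+[-\lag n,m_k\rag]_+n_k .
\end{equation}
\end{enumerate}
We use \eqref{eq:mut} to pass between seeds. These maps are linear on chambers, and they commute with translations by $K^\vee$ and $K$.

\subsection{The tropical pairing}
All valuations are real valued and trivial on $\bbC^*$. For $n\in N_\bbR$, let $v_n$ be the monomial valuation with $v_n(x^p)=\lag n,p\rag$. Define $v_p$ on $U^\vee$ in the same way. These valuations are monomial in every cluster. Evaluating them on the new monomials in (C4) shows that their labels also change by \eqref{eq:mut}.

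The next lemma is a special case of the results of \cite{CMMM25}. In finite type it has a short proof.

\begin{lemma}\label{lem:pairing}
We have $v_n(\vartheta_p)=v_p(\vartheta_n^\vee)$. This number extends to a continuous, piecewise bilinear function $(n,p)$ on $N_\bbR\times M_\bbR$. In every seed it is concave in each variable, and $(n,p)\le\lag n,p\rag$, with equality if $n$ or $p$ lies in the initial chamber. Moreover,
\begin{equation}\label{eq:indep}
v_n\Big(\sum_p c_p\vartheta_p\Big)=\min_{c_p\ne0}\,(n,p).
\end{equation}
\end{lemma}
\begin{proof}
Pass to a seed whose initial chamber contains $n$, so that $\lag n,m_i\rag\ge0$ for all $i$. Then $\vartheta_n^\vee=y^n$, and both valuations equal $\lag n,p\rag$ by (C2). This also gives the extension to real points. In any seed, $v_n(\vartheta_p)$ is a minimum of linear functions of $n$, one of which is $\lag n,p\rag$. This and the dual statement give the concavity and the inequality.

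For \eqref{eq:indep}, keep $n$ in the initial chamber. Among the $p$ attaining the minimum, choose one that is minimal for the order defined by $\sum_i\bbZ_{\ge0}m_i$. The monomial $x^p$ then occurs in only one term of the sum.
\end{proof}

Note that $(n+\xi,p)=(n,p)+\lag\xi,p\rag$ for $\xi\in K$, and dually for $K^\vee$.

\subsection{Convex cones}
For $A\subset N_\bbR$, put $A^\vee=\{p:(n,p)\ge0\text{ for all }n\in A\}$. We use the same notation for subsets of $M_\bbR$.

\begin{definition}\label{def:cone}
A \emph{convex cone} is a set $C=A^\vee$ with $A\subset N$ finite. It is \emph{positive} if some $\xi\in K$ is positive on $C\setminus0$. It is \emph{$(\xi,\eta)$-admissible}, or simply \emph{admissible}, if in addition its interior contains a point $\eta\in K^\vee$.
\end{definition}

Both conditions are open, so we may perturb $\xi$ and $\eta$ and take them integral. Lemma~\ref{lem:pairing} has the following immediate consequences.
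\begin{itemize}
\item In every seed, a convex cone $C$ is an ordinary rational polyhedral cone, and $C^\vee$ is cut out by its generators. Hence $C^\vee$ is a convex cone and $C^{\vee\vee}=C$.
\item Every rational polyhedral cone contained in a chamber is a convex cone. Indeed, in the seed of that chamber its dual is the ordinary dual, and $(n,p)\le\lag n,p\rag$.
\item A point $\xi\in K$ is positive on $C\setminus0$ if and only if it is interior to $C^\vee$. Hence $C$ is admissible if and only if $C^\vee$ is. In that case $\lag\xi,\eta\rag>0$.
\end{itemize}

By \eqref{eq:indep}, for $C=A^\vee$ we have
\begin{equation}\label{eq:R}
R_C:=\bigoplus_{p\in C\cap M}\bbC\,\vartheta_p=\{f\in\calA: v_n(f)\ge0\text{ for all }n\in A\}.
\end{equation}
This ring is normal. It is finitely generated, by Gordan's lemma applied in each chamber. Put $Y_C=\Spec R_C$.

Suppose that $C$ is admissible. Then $\xi$ defines a positive grading of $R_C$, so the vertex is the only $T$-fixed point of $Y_C$. Also $R_C[x^{-\eta}]=\calA$, so $U$ is the complement of the reduced divisor $\partial Y_C=\{x^\eta=0\}$. By \eqref{eq:R}, the components of $\partial Y_C$ are among the valuations $v_n$, $n\in A$. By (C1), every other prime divisor meets a cluster torus. Thus $\Div\Omega=-\partial Y_C$.

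\section{Elliptic classes}\label{sec:ell}

In this section we define the elliptic class of an admissible cone and state the main theorem. We then compute the two examples to which the proof will reduce.

\subsection{Elliptic functions}
Fix $\tau$ in the upper half plane. Put $\Lambda=\bbZ+\bbZ\tau$, $\bfe(a)=\exp(2\pi\sqrt{-1}\,a)$ and $q=\bfe(\tau)$. Let $\theta$ be the odd Jacobi theta function with $\theta'(0)=1$, and put
\[
\de(a,b)=\frac{\theta(a+b)}{\theta(a)\theta(b)},\qquad \omega=\frac{\theta'}{\theta}.
\]
We have $\de(a+1,b)=\de(a,b)$ and $\de(a+\tau,b)=\bfe(-b)\de(a,b)$. For $\gamma\in SL_2(\bbZ)$ with bottom row $(c,c')$, and $j=c\tau+c'$, we have
\[
\de(a/j,b/j;\gamma\tau)=j\,\bfe(cab/j)\,\de(a,b;\tau).
\]
We also use the classical identities
\begin{align}
\de(a,b)\de(-a,b)&=\wp(b)-\wp(a),\label{eq:wp}\\
\de(a,b)\de(a,b')&=\de(a,b+b')\big(\omega(a)+\omega(b)+\omega(b')-\omega(a+b+b')\big).\label{eq:fay}
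\end{align}

\subsection{The class of a cone}
Let $X$ be a smooth $T$-variety with an invariant simple normal crossings divisor $\bigcup_k G_k$, and attach a parameter $\ell_k$ to each component. Write $\al_j$ for the equivariant Chern roots of the tangent bundle, and write $G_k$ also for the equivariant class of the divisor. The Borisov--Libgober class is
\begin{equation}\label{eq:class}
\calE(X)=\prod_j\al_j\de(\al_j,\hbar)\prod_k\frac{\de(G_k,\ell_k)}{\de(G_k,\hbar)}.
\end{equation}
For a compact component $F$ of $X^T$ with normal bundle $\nu_F$, put $c(F)=\int_F\calE(X)/e(\nu_F)$. This is a meromorphic function of $z\in\operatorname{Lie}T=K_\bbC$, of $\hbar$, and of the $\ell_k$.

A $\bbQ$-divisor $D=\sum_k(1-a_k)G_k$ with all $a_k>0$ determines the parameters $\ell_k=a_k\hbar$. We use the following \emph{change of variables formula} \cite{BL05,Wa08}. If $f:X'\to X$ is an equivariant log resolution of a smooth projective pair $(X,D)$ of this kind, and $K_{X'}+D'=f^*(K_X+D)$, then $f_*\calE(X')=\calE(X)$. By localization,
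\begin{equation}\label{eq:cov}
c(F)=\sum_{f(F')\subset F}c(F').
\end{equation}

Now let $G$ be a prime divisor on a normal variety birational to $U$, and put $a(G)=1+\ord_G\Omega$. Since $\Omega$ is the invariant form of a torus, we have $a(G)\ge0$, with equality exactly when $\ord_G=v_n$ for some $n\ne0$. For $\la\in M_\bbC$, define
\begin{equation}\label{eq:ell}
\ell(G)=a(G)\,\hbar+\ord_G(x^\la),
\end{equation}
where the last term is extended linearly from $M$. If $C$ is admissible and $G$ has a center on $Y_C$, then $\ell(G)>0$ at $(\la,\hbar)=(\eta,1)$. Indeed, $x^\eta$ is regular on $Y_C$, and $\eta$ is positive on $C^\vee\setminus0$.

\begin{definition}
Let $C$ be admissible, and let $\widetilde Y$ be an equivariant log resolution of $(Y_C,\partial Y_C)$, with parameters $\ell_k=\ell(G_k)$. The \emph{elliptic class} of $C$ is
\[
E_C(z,\la,\hbar)=\sum_{F\subset\widetilde Y^T}c(F),\qquad z\in K_\bbC,\quad\la\in K_\bbC^\vee .
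\]
\end{definition}

This is the local class at the vertex of the pair $(Y_C,\ \partial Y_C-\hbar^{-1}\Div x^\la)$, defined just as for Schubert varieties in \cite{RW20,KRW20}. It does not depend on the seed. It does not depend on the resolution, by \eqref{eq:cov} and analytic continuation from the rational values of $\la/\hbar$ near $\eta$. It is multiplicative under products of data and cones.

If $T_0\subset T$ is a subtorus whose Lie algebra contains $\xi$, then $\widetilde Y^{T_0}$ is compact. Localization on its components shows that $E_C$ restricts to $\operatorname{Lie}T_0$, and that the restriction is given by the same formula for $T_0$.

\subsection{Main theorem}
\begin{theorem}\label{thm:main}
For every cluster datum and every admissible cone $C$,
\[
E_C(z,\la,\hbar)=E_{C^\vee}(\la,z,\hbar)=E_{C^\vee}(\la,z,-\hbar).
\]
\end{theorem}

The proof is given in \S~\ref{sec:proof}. It uses the following two special cases.

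\begin{example}\label{ex:SL2}
Let $d=1$, $r=0$ and $C=\bbR_{\ge0}$. Then $Y_C=\bbA^1$ and $E_C=\de(z,\la)$, so the theorem holds.
\end{example}

\begin{example}\label{ex:SL3}
Let $M$ have basis $f,m,u$, and let $r=1$, $n_1=f^*$, $m_1=m$. Put $x_1=x^f$, $x_1'=\vartheta_{u-f}$, $w_1=x^{u+m}$ and $w_2=x^u$, so that $x_1x_1'=w_1+w_2$. Consider the dual admissible cones
\[
C=\{m^*,\,u^*-m^*\}^\vee,\qquad C^\vee=\{f,\,u-f\}^\vee .
\]
Then $R_C=\bbC[x_1,x_1',w_2]$. Thus $Y_C$ is the big cell for $SL_3$, with boundary $w_1w_2=0$. Let $z_1,z_2$ be the weights of $x_1,x_1'$, and write $x^\la=w_1^{\la_1}w_2^{\la_2}$. The map $(f,m,u)\mapsto(m^*,f^*,u^*)$ identifies the datum with its dual, $C$ with $C^\vee$, and $\la_i$ with $z_i$. So we must check that $E_C$ is symmetric in $z,\la$ and even in $\hbar$.

Put $s=z_1+z_2$ and $t=\la_1+\la_2$. Blowing up the line $x_1=w_2=0$ gives a log resolution with two fixed points, and
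\[
E_C=\de(z_1,t)\de(z_2,\la_1)\de(z_2,\la_2)+\de(s,t)\de(z_2,\hbar)\de(-z_2,\hbar).
\]
By \eqref{eq:wp} and \eqref{eq:fay}, this equals $\de(s,t)\big(\beta(\beta'+\beta'')+\wp(\hbar)-\wp(z_2)\big)$, where
\begin{align*}
\beta&=\omega(z_1)+\omega(z_2)+\omega(t)-\omega(s+t),\\
\beta'&=\omega(\la_1)+\omega(\la_2)+\omega(s)-\omega(s+t),\\
\beta''&=\omega(z_2)-\omega(z_2+t)-\omega(s)+\omega(s+t).
\end{align*}
Fix $s$ and $t$. Then $\beta$ vanishes at $z_2=-t$ and $z_2=s+t$, and $\beta''$ vanishes at $z_2=s$. Hence $\beta\beta''-\wp(z_2)$ is an elliptic function of $z_2$ whose only possible pole is a simple one at $0$. It is therefore constant, equal to $-\wp(s+t)$. We obtain
\[
E_C=\de(s,t)\big(\beta\beta'+\wp(\hbar)-\wp(s+t)\big),
\]
which has the required symmetries.
\end{example}

\section{Basic properties of the elliptic classes}\label{sec:basic}

In this section we compute the classes of different cones on a common projective variety, and we locate their poles. We fix a seed and let $\la$ range over all of $M_\bbC$. Then the linear form \eqref{eq:ell} is nonzero for every $G$.

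\subsection{Models}
A \emph{model} is a smooth projective $T$-variety $X$, equivariantly birational to $U$, on which the divisors of $\Omega,x_1,\dots,x_d$ lie in an invariant simple normal crossings divisor $\bigcup_k G_k$. We put $\ell_k=\ell(G_k)$.

\begin{lemma}\label{lem:basic}
Let $F$ be a fixed component of a model $X$.
\begin{enumerate}
\item The poles of $c(F)$ lie on the loci $\hbar\in\Lambda$; $\lag z,\mu\rag\in\Lambda$ for a weight $\mu$ of $\nu_F$; and $\ell_k\in\Lambda$ for a divisor $G_k$ meeting $F$.
\item For $\zeta\in K\cap N$ and $p\in M$, the function $c(F)$ is invariant under $z\mapsto z+\zeta$ and $\la\mapsto\la+p$. It is multiplied by $\bfe(-\lag\zeta,\la\rag)$ under $z\mapsto z+\tau\zeta$, and by $\bfe(-\lag z,p\rag)$ under $\la\mapsto\la+\tau p$.
\item Under $(z,\la,\hbar,\tau)\mapsto(z/j,\la/j,\hbar/j,\gamma\tau)$ it is multiplied by $j^d\,\bfe(c\lag z,\la\rag/j)$.
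\item Formula \eqref{eq:cov} holds for every equivariant log resolution of $(X,\bigcup_kG_k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $F\subset G_k$, the denominator $\de(G_k,\hbar)$ cancels against a tangent factor. Otherwise $G_k|_F$ is nilpotent, and the factor of $G_k$ is $1$ when $G_k\cap F=\emptyset$.

(2), (3) The form $\Omega$ is invariant, so $\sum_j\al_j=\sum_k(1-a(G_k))G_k$ equivariantly. Hence
\[
\hbar\sum_j\al_j+\sum_k(\ell_k-\hbar)G_k=\sum_k\ord_{G_k}(x^\la)\,G_k=\lag z,\la\rag .
\]
Both statements now follow from the transformation rules of $\de$.

(4) Regard the $\ell_k$ as independent variables. The parameters on the resolution are linear forms in the $\ell_k$ and $\hbar$. Formula \eqref{eq:cov} holds when all $\ell_k/\hbar$ are positive rational numbers, so it holds identically. We may specialize to \eqref{eq:ell}, because none of the parameters becomes zero.
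\end{proof}

We say that a model is \emph{high enough} if the finitely many homogeneous rational functions under discussion define morphisms to $\bbP^1$. Such a function, if its weight is nonzero, is identically $0$ or $\infty$ on each fixed component. Let $v_F$ denote the order of vanishing along $F$.

For a convex cone $C$ and a valuation $v$, put $\iota_C(v)=1$ if $v\ge0$ on $R_C$, and $\iota_C(v)=0$ otherwise. If $C$ is positive, then $R_C$ has generators $\vartheta_{p_1},\dots,\vartheta_{p_l}$ of nonzero weight. On a model which is high enough for them, define
\begin{equation}\label{eq:Etilde}
\widetilde E_C=\sum_F\iota_C(v_F)\,c(F).
\end{equation}
The sum runs over the fixed components of the open set $X^\circ$ where the generators are finite. By Lemma~\ref{lem:basic}(4), it is independent of the model. If $C$ is admissible, then $X^\circ$ is a resolution of $Y_C$, so $E_C$ is the restriction of $\widetilde E_C$ to $\la\in K^\vee_\bbC$.

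\subsection{Poles in the equivariant parameters}
The next proof is the modular argument used for the rigidity of elliptic genera \cite{Li96}.

\begin{lemma}\label{lem:poles}
Every polar hyperplane of $\widetilde E_C$ whose equation involves $z$ has the form $\lag z,p_i\rag=\mathrm{const}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(1), the hyperplane is $\lag z,\mu\rag=a+b\tau$ with $a,b\in\bbZ$. Suppose that $\mu$ is not proportional to any $p_i|_K$. We show that there is no pole, for any $\tau$. By Lemma~\ref{lem:basic}(3), we may assume $b=0$.

Expand $\widetilde E_C$ in powers of $q$, and put $s=\bfe(-\hbar)$. The factors $1-s\,\bfe(-G_k)$ in the denominator of \eqref{eq:class} combine with the factors $1-s\,\bfe(-\al_j)$. Up to a power of $1-s$, they give the class $\sum_j(-s)^j\Omega_X^j(\log\bigcup_kG_k)$. By localization in $K$-theory, each coefficient of the expansion is therefore a linear combination of characters $\chi(X^\circ,\mathcal V)$ of equivariant vector bundles, with coefficients independent of $z$.

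The variety $X^\circ$ is proper over $\bbA^l$. So each of these characters is a Laurent polynomial divided by $\prod_i(1-\bfe(-\lag z,p_i\rag))$. The principal part of $\widetilde E_C$ along $\lag z,\mu\rag=a$ thus has zero $q$-expansion. It vanishes for small $|q|$, and hence for all $\tau$.
\end{proof}

\section{Duality of cones and additivity}\label{sec:add}

In this section we show that both sides of Theorem~\ref{thm:main} are additive in the cone. Let $\calF$ be the group of functions on $M_\bbR$ generated by the indicator functions $\one_C$ of convex cones.

\begin{prop}\label{prop:add}
For every valuation $v$ of $\bbC(U)$, the assignment $\one_C\mapsto\iota_C(v)$ extends to a homomorphism $\calF\to\bbZ$, denoted $\phi\mapsto\iota_\phi(v)$.
\end{prop}

For $r=0$ this is the classical additivity of polarity \cite[Ch.~IV]{Bar02}. We reduce to that situation by moving $v$ along Berkovich's retraction of a cluster torus \cite{Be99}.

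\begin{proof}
Given finitely many convex cones, choose a complete rational simplicial fan $\Sigma$ which refines the chambers and contains each cone as a subfan. Let $C$ be one of them. We regard $p\mapsto v(\vartheta_p)$ as a function on $M_\bbR$ which is linear on chambers. For $\kappa\in\Sigma$ with $\kappa\subset C$, put
\[
e_\kappa(v)=\sum_\sigma(-1)^{\dim\sigma}.
\]
The sum runs over the $\sigma\in\Sigma$ such that $\kappa\subset\sigma\subset C$ and $v$ is negative on every ray of $\sigma$ outside $\kappa$. The number $e_0(v)$ is linear in $\one_C$, and it equals $1$ if $v\ge0$ on $C$. So it suffices to prove the following for all $v$ and $\kappa$:
\begin{equation}\label{eq:claim}
\text{if $v|_\kappa=0$ and $v$ takes a negative value on $C$, then $e_\kappa(v)=0$.}
\end{equation}

Suppose first that $v=v_n$. Pass to a seed in which $(n,\cdot)$ is linear. There $\Sigma$ is still a simplicial fan, and $C$ is an ordinary convex cone. Modulo the span of $\kappa$, the cones between $\kappa$ and $C$ triangulate the image of $C$. The part of this image where $v<0$ is nonempty and convex. It is homotopy equivalent to the simplicial complex spanned by the negative rays. That complex has reduced Euler characteristic zero, which is \eqref{eq:claim}.

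For general $v$, we use descending induction on $\dim\kappa$. Choose a cluster $x_1,\dots,x_d$ whose chamber contains $\kappa$. For a polynomial $g$ in these variables and $t\ge0$, write
\[
g\big(x_1(1+u_1),\dots,x_d(1+u_d)\big)=\sum_\nu g_\nu(x)\,u^\nu,\qquad v^t(g)=\min_\nu\big(v(g_\nu)+t|\nu|\big).
\]
This is the restriction of a Gauss valuation, so it defines a valuation of $\bbC(U)$. For each $p$, the function $t\mapsto v^t(\vartheta_p)$ is continuous and nondecreasing, and it equals $v(\vartheta_p)$ for large $t$. It is constant when $p\in\kappa$. So every $v^t$ satisfies the hypothesis of \eqref{eq:claim}. Moreover $v^0$ is a monomial valuation, so $e_\kappa(v^0)=0$.

The set of rays on which $v^t<0$ is constant on $[t,t+\ep)$ for small $\ep$, and it changes only finitely often. In passing from $t$ to $t-\ep$, it gains a set $I$ of rays on which $v^t=0$. Grouping the cones $\sigma$ according to their rays in $I$, we obtain
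\[
e_\kappa(v^{t-\ep})=\sum_{\kappa'}e_{\kappa'}(v^t).
\]
Here $\kappa\subset\kappa'\subset C$, and the rays of $\kappa'$ outside $\kappa$ lie in $I$. The terms with $\kappa'\ne\kappa$ vanish by induction. Hence $e_\kappa(v^t)$ does not depend on $t$, and $e_\kappa(v)=0$.
\end{proof}

We have $\iota_C(v_n)=\one_{C^\vee}(n)$. Therefore $\one_C\mapsto\one_{C^\vee}$ extends to a homomorphism $\phi\mapsto\phi^\vee$, with $\phi^{\vee\vee}=\phi$. If $\phi=\sum_ac_a\one_{C_a}$ and all $C_a$ are positive, then on a high enough model
\begin{equation}\label{eq:Ephi}
\widetilde E_\phi:=\sum_ac_a\widetilde E_{C_a}=\sum_F\iota_\phi(v_F)\,c(F).
\end{equation}
So $\widetilde E_\phi$ depends only on $\phi$. If the $C_a$ are admissible, we write $E_\phi$ for its restriction to $K^\vee_\bbC$. We fix a sign and define
\[
\Delta(\phi)=E_\phi(z,\la,\hbar)-E_{\phi^\vee}(\la,z,\pm\hbar),\qquad\Delta(C)=\Delta(\one_C).
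\]
Theorem~\ref{thm:main} asserts that $\Delta=0$ for both signs. Passing to the dual datum only changes the sign of $\Delta$ and renames its variables. So every statement about $\Delta$ has a dual.

Let $\calF_{\xi,\eta}\subset\calF$ be generated by the $(\xi,\eta)$-admissible cones, and put $\calF_\xi=\sum_\eta\calF_{\xi,\eta}$. Supports of functions are always taken to be closed. We use the following two remarks repeatedly.

\begin{remark}\label{rem:cut}
The group $\calF_{\xi,\eta}$ is stable under multiplication by $\one_{\{n\}^\vee}$ whenever $\lag n,\eta\rag>0$. Let $A$ be a finite set of such $n$. Expanding
\[
1=\prod_{n\in A}\big(\one_{\{n\}^\vee}+(1-\one_{\{n\}^\vee})\big)
\]
writes any $\phi\in\calF_{\xi,\eta}$ as a sum of elements of $\calF_{\xi,\eta}$, one for each pattern of signs. We call this \emph{cutting $\phi$ by $A$}.
\end{remark}

\begin{remark}\label{rem:small}
By triangulating, every $\phi\in\calF$ can be written as $\sum_\sigma c_\sigma\one_\sigma$, where each $\sigma$ is a rational simplicial cone contained both in a chamber and in $\supp\phi$.
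\end{remark}

\section{Freezing and rigidity}\label{sec:freeze}

In this section we prove three criteria for the vanishing of $\Delta$. We assume throughout that Theorem~\ref{thm:main} holds for all data of rank less than $r$.

\subsection{Freezing a variable}
Away from $K^\vee$, some cluster variable can be frozen. As in \cite{Mu13}, the effect of freezing is controlled by the exchange relation at a source or sink.

\begin{lemma}\label{lem:freeze}
If $\phi\in\calF_{\xi,\eta}$ and $\supp\phi\cap K^\vee\subset\{0\}$, then $\Delta(\phi)=0$.
\end{lemma}
\begin{proof}
\emph{Step 1.} The set $S=\{p\in\supp\phi:\lag\xi,p\rag=\lag\xi,\eta\rag\}$ is compact and disjoint from $K^\vee$. If it is empty, then $\phi=0$, since $\phi(0)=\phi(\eta)$. Define the \emph{open star} of a cluster variable to be the open cone on which its exponent in $\vartheta_p$ is positive. The open stars cover $S$. We reduce to the case where one of them contains $S$.

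We claim that for distinct $p,p'\in S$ there is an $n\in N$ with $\lag n,\eta\rag>0$ and $(n,p)(n,p')<0$. It suffices to find a real $n$. Adding a multiple of $\xi$ to $n$ shifts the three numbers $\lag n,\eta\rag$, $(n,p)$, $(n,p')$ by the same constant. So if the claim fails, then $(n,p)=(n,p')$ whenever one of them is less than $\lag n,\eta\rag$. Pass to a seed in which $(\cdot,p)$ is linear. Since $p\ne\eta$, the concave function $(\cdot,p')$ agrees with it on an open half-space. Hence $(\cdot,p')\le(\cdot,p)$ everywhere. By symmetry the two functions are equal, and $p=p'$. This proves the claim.

By compactness, finitely many such $n$ separate all pairs of points of $S$ at distance at least $\ep$. Cutting $\phi$ by them, for small $\ep$, gives the desired reduction.

\emph{Step 2.} By (C3), we may choose the seed so that $S$ lies in the open star of $x_k$, and $b_{kj}\ge0$ for all $j\le r$. Omitting $n_k$ and $m_k$ gives a datum of rank $r-1$, in which $x_k$ is frozen. We mark its objects with a prime. By (C3), the clusters containing $x_k$ are the clusters of the primed datum, so $\vartheta_p=\vartheta_p'$ on their chambers.

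Write $\phi=\sum_\sigma c_\sigma\one_\sigma$ as in Remark~\ref{rem:small}. Each $\sigma$ is a convex cone for both data, with the same ring $R_\sigma$, and hence with the same dual $\sigma^\vee$. Therefore $\iota_\phi=\iota'_\phi$, and $\phi^\vee$ is the same for both data.

We check that $\phi\in\calF'_{\xi,\eta}$. The form $\eta$ is positive on $\supp\phi^\vee\setminus0$. Applying Remark~\ref{rem:small} to $\phi^\vee$ for the primed datum and dualizing, we write $\phi$ as a combination of primed convex cones with $\eta$ in their interiors. Let $C_0$ be the primed dual of a finite set of rational points which surround $\xi$ and are close to it. Then $C_0$ is $(\xi,\eta)$-admissible and contains $\supp\phi$. Multiplying the combination by $\one_{C_0}$ gives $\phi\in\calF'_{\xi,\eta}$.

\emph{Step 3.} Let $w$ be a valuation of $\bbC(U^\vee)$ with $w(y^\xi)\ne0$. We show that $\iota_{\phi^\vee}(w)=\iota'_{\phi^\vee}(w)$. For each $\sigma$, the rings $R=R_{\sigma^\vee}$ and $R'=R'_{\sigma^\vee}$ are cut out of $\calA^\vee$ and $\calA'^\vee$ by the conditions $v_p\ge0$, $p\in\sigma$. We have
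\[
\calA^\vee\subset\calA'^\vee\subset\calA^\vee[y_k^{-1}],
\]
where the first inclusion follows from (C1). So it suffices to show that $w\ge0$ on $R$ implies $w\ge0$ on $R'$.

By our choice of seed, $n_k$ lies in the initial chamber. Hence $g=y^{n_k}$ belongs to $\calA^\vee$, and $v_p(g)=v_{n_k}(\vartheta_p)$ is the order of $\vartheta_p$ along $x_k=0$. This order is positive on $\sigma\setminus0$, because primed cluster variables are polynomial in $x_k$. Thus $R$ contains $g$, $y^\xi$, and $g^Ly^{-\xi}$ for large $L$. It follows that $w(y^\xi)>0$, then $w(g)>0$, and finally $w(1+g)=0$.

The exchange relation for $y_k$ says that $(1+g)/y_k$ is a cluster variable times a frozen monomial. So for each $f\in R'$ we have $(1+g)^Lf\in R$ for large $L$. Hence $w(f)\ge0$.

\emph{Step 4.} The monomial $y^\xi$ has nonzero weight, since $\lag\xi,\eta\rag>0$. So Step~3 applies to every $v_F$ on a high enough model of $U^\vee$. By \eqref{eq:Ephi}, the functions $E_\phi$ and $E_{\phi^\vee}$ are the restrictions of $E'_\phi$ and $E'_{\phi^\vee}$ to the parameters of the original datum. Since $\Delta'(\phi)=0$ by induction, we get $\Delta(\phi)=0$.
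\end{proof}

\subsection{Rigidity}
For $\zeta\in K$ and rational $\ep>0$, put $W_\ep=\{p:|\lag\zeta,p\rag|\le\ep\lag\xi,p\rag\}$.

\begin{lemma}\label{lem:rigid}
Let $\zeta\in K\cap N$ be nonzero on $K^\vee$, and let $D$ be a meromorphic function. Suppose that for all small rational $\ep>0$ we have $D=\Delta(\phi_\ep)$, with $\phi_\ep\in\calF_\xi$ supported in $W_\ep$. Then $D=0$.
\end{lemma}
\begin{proof}
Consider a polar hyperplane of $D$, and let $\lag z,\mu\rag$ be the part of its equation involving $z$. We claim that
\begin{equation}\label{eq:wedge}
|\lag\zeta,\mu\rag|\le\ep\,|\lag\xi,\mu\rag|
\end{equation}
for all small $\ep$. Write $\phi_\ep=\sum_\sigma c_\sigma\one_\sigma$ as in Remark~\ref{rem:small}. The cones $\sigma$ are positive and lie in $W_\ep$.

By Lemma~\ref{lem:poles}, the poles of $\widetilde E_{\phi_\ep}=\sum_\sigma c_\sigma\widetilde E_\sigma$ satisfy \eqref{eq:wedge}. None of them contains the locus $\la\in K^\vee_\bbC$, because $\phi_\ep$ is also a combination of admissible cones. So the poles of $E_{\phi_\ep}$ satisfy \eqref{eq:wedge}.

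In $E_{\phi_\ep^\vee}$, the variable $z$ is dynamical. Choose $L>0$ such that $L(\ep\xi\pm\zeta)\in N$. For small $\ep$, the two monomials $y^{L(\ep\xi\pm\zeta)}$ have nonzero weight. They belong to every $R_{\sigma^\vee}$. So on a high enough model they vanish on every $F$ with $\iota_{\phi_\ep^\vee}(v_F)\ne0$, and they have nonnegative order along every divisor $G$ meeting such an $F$. Thus $|\ord_Gy^\zeta|\le\ep\ord_Gy^\xi$. By Lemma~\ref{lem:basic}(1), the poles of $E_{\phi_\ep^\vee}$ also satisfy \eqref{eq:wedge}.

Letting $\ep\to0$, we see that every polar hyperplane of $D$ is parallel to $\zeta$. So $t\mapsto D(z+t\zeta,\la,\hbar)$ is entire for general $(z,\la,\hbar)$. By Lemma~\ref{lem:basic}(2), applied to both $U$ and $U^\vee$, it has period $1$ and is multiplied by $\bfe(-\lag\zeta,\la\rag)$ under $t\mapsto t+\tau$. For general $\la\in K^\vee_\bbC$, it is thus a section of a nontrivial line bundle of degree zero on $\bbC/\Lambda$. Hence it vanishes.
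\end{proof}

Call a subset of $K^\vee$ \emph{thin} if it lies in a finite union of hyperplanes $\zeta^\perp$, where each $\zeta\in K\cap N$ is nonzero on $K^\vee$. Let $V$ be the image of the restriction map $\pi:K^\vee\to K^*$. These hyperplanes are the preimages of the rational hyperplanes of $V$.

\begin{lemma}\label{lem:thin}
If $\phi\in\calF_{\xi,\eta}$ and $\supp\phi\cap K^\vee$ is thin, then $\Delta(\phi)=0$.
\end{lemma}
\begin{proof}
Enlarge the given arrangement in $V$ so that its regions are pointed, and take a rational barycentric subdivision of its fan. Each maximal cone of the subdivision meets the arrangement within a single hyperplane. Choose equations $\zeta\in K\cap N$ for all walls of the subdivision. After perturbing $\eta$ and changing signs, they are positive on $\eta$. Cutting $\phi$ by them, we may assume that $\supp\phi\cap K^\vee\subset\zeta^\perp$ for a single $\zeta$ with $\lag\zeta,\eta\rag>0$.

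For small $\ep$, the function
\[
\phi_\ep=\phi\cdot\big(\one_{\{\zeta+\ep\xi\}^\vee}-\one_{\{\zeta-\ep\xi\}^\vee}\big)
\]
lies in $\calF_{\xi,\eta}$ and is supported in $W_\ep$. The support of $\phi-\phi_\ep$ meets $K^\vee$ at most in $0$. So $\Delta(\phi)=\Delta(\phi_\ep)$ by Lemma~\ref{lem:freeze}, and Lemma~\ref{lem:rigid} applies.
\end{proof}

\section{Langlands duality}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main} by induction on $r$. The induction hypothesis is empty for $r=0$. That case is included in \S~\ref{subsec:zero}.

Multiplying by Example~\ref{ex:SL2} multiplies $\Delta(C)$ by a nonzero function. It preserves $r$ and increases $\dim V$ by one. We may therefore assume that
\begin{equation}\label{eq:stab}
\dim V\ge\max(2,r).
\end{equation}

\subsection{Dependence on the frozen monomials}
\begin{prop}\label{prop:frozen}
For an admissible cone $C$, the function $\Delta(C)$ depends only on $C\cap K^\vee$. Dually, it depends only on $C^\vee\cap K$.
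\end{prop}
\begin{proof}
Let $C_1,C_2$ be admissible, with $C_1\cap K^\vee=C_2\cap K^\vee=P$. Every relative interior point of $P$ is interior to both cones, so $C_1\cap C_2$ is admissible. We may thus assume that $C_2\subset C_1$ and that both are $(\xi,\eta)$-admissible.

For small rational $\ep>0$, let $A\subset N\setminus0$ be a finite set of generators of the ordinary cone
\[
O=\{n\in C_2^\vee:|\lag n,m_i\rag|\le\ep\lag n,\eta\rag\text{ for all }i\le r\}.
\]
Put $C_3=C_1\cap A^\vee$. Then $C_2\subset C_3\subset C_1$, so $C_3$ is $(\xi,\eta)$-admissible. Since $O\subset C_3^\vee\subset C_2^\vee$, the cones $C_3^\vee$ and $C_2^\vee$ agree near $K\setminus0$. The dual of Lemma~\ref{lem:freeze} gives $\Delta(C_3)=\Delta(C_2)$.

The support of $\one_{C_1}-\one_{C_3}$ meets $K^\vee$ within the union of the faces $P\cap n^\perp$, $n\in A$. We show that these faces are thin. Let $\kappa$ be a face of $P$ which is not thin. Then $\kappa^\perp\cap C_2^\vee\cap K=0$. Indeed, a nonzero lattice point $\zeta$ of this cone would satisfy $\lag\zeta,\eta\rag>0$ and $\kappa\subset\zeta^\perp$. By compactness, $\kappa^\perp\cap O=0$ for small $\ep$. So $\kappa$ is not one of the faces $P\cap n^\perp$. Lemma~\ref{lem:thin} now gives $\Delta(C_1)=\Delta(C_3)$.
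\end{proof}

\subsection{The case $B\ne0$}
\begin{lemma}\label{lem:free}
Assume $B\ne0$. Let $P\subset K^\vee$ and $P'\subset K$ be rational polyhedral cones of full dimension in these spaces, whose nonzero elements pair positively. Then there is an admissible cone $C$ with $C\cap K^\vee=P$ and $C^\vee\cap K=P'$.
\end{lemma}
\begin{proof}
Apply (C3) to a variable in a component of rank at least two. We obtain a seed in which $n_k$ lies in the initial chamber and $b_{kj}>0$ for some $j$. Then $(n_k,m_j)=b_{kj}>0$.

Lift the inward facet normals of $P$ to vectors $\tilde n\in N$, and those of $P'$ to vectors $\tilde p\in M$. For a large integer $t$, let $A_N$ consist of the vectors $\tilde n+tn_k$ together with generators of $P'$. Let $A_M$ consist of the vectors $\tilde p+tm_j$ together with generators of $P$. Adding $tn_k$ and $tm_j$ does not change the restrictions to $K^\vee$ and $K$. Moreover,
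\[
t^{-2}(\tilde n+tn_k,\ \tilde p+tm_j)\longrightarrow(n_k,m_j)>0\qquad\text{as }t\to\infty .
\]
Hence $(n,p)\ge0$ for all $n\in A_N$ and $p\in A_M$.

Choose relative interior points $\xi\in P'$ and $\eta\in P$. Then $\xi$ is positive on $A_M$, $\eta$ is positive on $A_N$, and $\lag\xi,\eta\rag>0$. So the inequalities persist when we add to $A_N$ rational points closely surrounding $\xi$, and add to $A_M$ rational points closely surrounding $\eta$. The cone $C=A_N^\vee$ contains $A_M$, and $A_N\subset C^\vee\subset A_M^\vee$. It therefore has the required properties.
\end{proof}

Let $C$ be $(\xi,\eta)$-admissible. By \eqref{eq:stab}, there is a $\zeta\in K\cap N$ which vanishes on $\eta$ but not on $K^\vee$. The cones $C_\ep=C\cap W_\ep$ are $(\xi,\eta)$-admissible. Let $P'\subset K$ be a small cone around $\xi$. Apply Lemma~\ref{lem:free} to this $P'$, first with $P=C\cap K^\vee$ and then with $P=C_\ep\cap K^\vee$. Call the resulting cones $\widehat C$ and $\widehat C_\ep$. Proposition~\ref{prop:frozen} gives
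\[
\Delta(C)=\Delta(\widehat C)=\Delta(\widehat C_\ep)=\Delta(C_\ep).
\]
By Lemma~\ref{lem:rigid}, $\Delta(C)=0$.

\subsection{The case $B=0$}\label{subsec:zero}
Now $m_i\in K^\vee$, and $V$ is the quotient of $K^\vee$ by the span of the $m_i$. For an admissible cone $C$, put $Q(C)=\pi(C\cap K^\vee)$. This is a pointed cone of full dimension in $V$.

We first show that $\Delta(C)$ depends only on $Q(C)$. Suppose that $Q(C_1)=Q(C_2)$ and $C_2\subset C_1$, and put $C_3=C_1\cap(C_2^\vee\cap K)^\vee$. Then $C_2\subset C_3\subset C_1$ and $C_3^\vee\cap K=C_2^\vee\cap K$. Also $C_3\cap K^\vee=C_1\cap K^\vee$, because elements of $K$ factor through $\pi$. So $\Delta(C_1)=\Delta(C_3)=\Delta(C_2)$ by Proposition~\ref{prop:frozen}.

If the cones are not nested, put $P=(C_1\cap K^\vee)+(C_2\cap K^\vee)$. A vector $\xi\in K$ which is positive on $C_1\setminus0$ is positive on $P\setminus0$. Let $C_4$ be the dual of the set consisting of lifts of the facet normals of $P$ and of rational points closely surrounding $\xi$. Then $C_4$ is admissible and $C_4\cap K^\vee=P$. By Proposition~\ref{prop:frozen} and the nested case, $\Delta(C_i)=\Delta(C_i\cap C_4)=\Delta(C_4)$ for $i=1,2$. We may therefore write $\Delta(Q)$.

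Next, suppose that $\zeta\in K\cap N$ takes both signs on $Q(C)$. The cones $C_\pm=C\cap\{\pm\zeta\}^\vee$ are admissible, and $\one_{C_+}+\one_{C_-}-\one_C$ is an element of $\calF_\xi$ supported in $\zeta^\perp$. Lemma~\ref{lem:rigid} gives $\Delta(C)=\Delta(C_+)+\Delta(C_-)$. Thus $\Delta(Q)$ is additive under cuts by rational hyperplanes. It is then additive under every rational subdivision, as one sees by cutting along all the walls. So it suffices to treat a cone $Q$ generated by a basis of the lattice $\pi(K^\vee\cap M)$.

Lift this basis to $u_1,\dots,u_l\in K^\vee\cap M$. Together with the $f_i$ and $m_i$ for $i\le r$, these vectors form a basis of $M$, in which $n_i=f_i^*$. We have $l\ge r$ by \eqref{eq:stab}. So the datum is the product of $r$ copies of Example~\ref{ex:SL3}, with bases $(f_i,m_i,u_i)$, and $l-r$ copies of Example~\ref{ex:SL2}. The product $C$ of the cones in those examples satisfies $Q(C)=Q$ and $\Delta(C)=0$. This completes the proof of Theorem~\ref{thm:main}. \qed

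\section{Further consequences and examples}\label{sec:further}

In this section we deduce Theorem~\ref{thm:B} by specializing the parameters, and we give some examples.

\subsection{Calabi--Yau complete intersections}
The following definition reduces to that of \cite{BB97} when $r=0$.

\begin{definition}
A $(\xi,\eta)$-admissible cone $C$, with $\xi$ and $\eta$ integral, is \emph{reflexive} of index $\lag\xi,\eta\rag$ if the rings $R_C$ and $R_{C^\vee}$, graded by $\xi$ and $\eta$, are finite over their subalgebras generated in degree one.
\end{definition}

In this case $C$ is cut out by lattice points $n$ with $\lag n,\eta\rag=1$. So $x^\eta\Omega$ has neither zeros nor poles on $Y_C$. Hence $Y_C$ has trivial canonical class and canonical singularities, and $E_C(z,\hbar\eta,\hbar)$ is the local elliptic class of $Y_C$ with no boundary.

Suppose that $L_1,\dots,L_k$ are globally generated line bundles on a normal projective variety $X$. Suppose also that there is a proper, birational, crepant morphism from the total space of $\bigoplus_iL_i^{-1}$ to $Y_C$, under which scaling corresponds to $\xi$. Computing the weight of $x^\eta\Omega$ shows that $k$ is the index. We call the common zero locus $Z\subset X$ of general sections of the $L_i$ a \emph{Calabi--Yau complete intersection attached to $C$}. It has dimension $d-2k$.

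In index one such a structure always exists. Take $X=\Proj R_C$ and $L_1=\calO(1)$. The zero section defines the valuation $v_\xi$, along which $x^\eta\Omega$ has order $\lag\xi,\eta\rag-1=0$. So $X$ is a Gorenstein Fano variety, and $Z$ is a general anticanonical hypersurface.

Let $\widetilde Z\to Z$ be a log resolution with log discrepancies $a_i$. The singular elliptic genus of \cite{BL03}, in the variable $-\hbar$, is
\[
\Ell(Z)=\theta(\hbar)^{\dim Z}\int_{\widetilde Z}\calE(\widetilde Z),\qquad\ell_i=a_i\hbar .
\]

\begin{theorem}\label{thm:CY}
Let $Z$ and $Z^\vee$ be Calabi--Yau complete intersections attached to dual reflexive cones $C$ and $C^\vee$. Then $\Ell(Z)=(-1)^{\dim Z}\Ell(Z^\vee)$.
\end{theorem}
\begin{proof}
Choose a log resolution $\widetilde X\to X$, with parameters given by its log discrepancies, and put $l_i=c_1(L_i)$. The total space of $\bigoplus_iL_i^{-1}$ over $\widetilde X$ resolves $Y_C$ with the same discrepancies. Its $\xi$-fixed locus is $\widetilde X$. Hence
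\[
E_C(t\xi,\hbar\eta,\hbar)=\int_{\widetilde X}\calE(\widetilde X)\prod_{i=1}^k\de(t-l_i,\hbar).
\]
At $t=-\hbar$ we have
\[
\de(-\hbar-l_i,\hbar)=\theta(\hbar)^{-2}\,\frac{l_i}{l_i\,\de(l_i,\hbar)} .
\]
By Bertini's theorem, the preimage of $Z$ in $\widetilde X$ is a resolution of $Z$, transversal to the exceptional divisors and with the same discrepancies. Its class is $\prod_il_i$, and its normal bundle has Chern roots $l_i$. Therefore
\[
E_C(-\hbar\xi,\hbar\eta,\hbar)=\theta(\hbar)^{-d}\Ell(Z).
\]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:basic}(3) with $\gamma=-1$, the left side equals
\[
E_{C^\vee}(\hbar\eta,-\hbar\xi,-\hbar)=(-1)^dE_{C^\vee}(-\hbar\eta,\hbar\xi,\hbar)=(-1)^d\theta(\hbar)^{-d}\Ell(Z^\vee).\qedhere
\]
\end{proof}

At $q=0$, this gives mirror symmetry for the stringy $\chi_y$-genera and the stringy Euler numbers of $Z$ and $Z^\vee$.

\subsection{Zeta functions and logarithmic forms}
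Let $C$ be admissible. Choose an equivariant log resolution $\widetilde Y\to Y_C$ which is an isomorphism over $U$, and let $D=\bigcup_kD_k$ be the complement of $U$. Put $D_J=\bigcap_{k\in J}D_k$, and let $D_J^\circ$ be the corresponding open stratum. Write $e(\,\cdot\,;u)$ for the Hodge--Deligne polynomial evaluated at $(u,1)$. With $s=\bfe(-\hbar)$ and $t_k=\bfe(-\ell(D_k))$, define the rational functions
\begin{align*}
\calI_C(\la,s)&=s^d\sum_Je(D_J^\circ;s^{-1})\prod_{k\in J}\frac{(s^{-1}-1)t_k}{1-t_k},\\
\calH_C(z,s)&=\sum_{i,j,\mu}(-1)^i(-s)^j\dim H^i\big(\widetilde Y,\Omega^j(\log D)\big)_\mu\,\bfe(-\lag z,\mu\rag).
\end{align*}
The first is the $\chi_y$-realization of the motivic Igusa integral of $|x^{\la/\hbar}\Omega|$ over the arcs of $Y_C$; see \cite{DL98}.

\begin{theorem}\label{thm:zeta}
For every admissible cone $C$, we have $\calI_C(\la,s)=\calH_{C^\vee}(\la,s)$.
\end{theorem}
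\begin{proof}
In the first equality of Theorem~\ref{thm:main}, set $q=0$ and multiply by $\big((1-s)/2\pi\sqrt{-1}\big)^d$. Each side becomes an equivariant Euler characteristic. On $\widetilde Y$, it is that of the class $\sum_j(-s)^j\Omega^j$ multiplied by the factors
\begin{equation}\label{eq:factor}
\frac{(1-t_k\mathcal L_k)(1-s)}{(1-t_k)(1-s\mathcal L_k)}=1+\frac{t_k-s}{1-t_k}\cdot\frac{1-\mathcal L_k}{1-s\mathcal L_k},\qquad\mathcal L_k=\calO(-D_k).
\end{equation}
Choose $\xi$ generic, replace $z$ by $z-\sqrt{-1}\,t\xi$, and let $t\to+\infty$.

For $C^\vee$, the variable $z$ is dynamical and every $t_k$ tends to $0$. The factors \eqref{eq:factor} tend to $(1-s)/(1-s\mathcal L_k)$. Since $\Omega^1(\log D)=\Omega^1+\sum_k(1-\mathcal L_k)$ in $K$-theory, the limit is $\calH_{C^\vee}(\la,s)$.

For $C$, expanding the product of the right sides of \eqref{eq:factor} gives
\[
\sum_J\chi\Big(D_J,\sum_j(-s)^j\Omega^j_{D_J}\Big)\prod_{k\in J}\frac{t_k-s}{1-t_k}.
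\]
In the limit, a fixed component $F\subset D_J$ with $\nu$ negative normal weights contributes $s^\nu e(F;s)=s^{\nu+\dim F}e(F;s^{-1})$. By the Bia{\l}ynicki-Birula decomposition, these contributions add up to $s^{d-|J|}e(D_J;s^{-1})$. Passing from closed to open strata gives $\calI_C(\la,s)$.
\end{proof}

\subsection{Examples}
\begin{example}
The homogeneous coordinate rings of $\mathrm{Gr}(2,n)$, $\mathrm{Gr}(3,6)$, $\mathrm{Gr}(3,7)$ and $\mathrm{Gr}(3,8)$ are cluster algebras of types $A_{n-3}$, $D_4$, $E_6$ and $E_8$ \cite{Sc06}. Each of them is the ring $R_C$ of the cone cut out by the frozen divisors. This cone is admissible, with $\xi$ the Pl\"ucker degree and $x^\eta$ the product of the frozen variables. So Theorems~\ref{thm:main} and~\ref{thm:zeta} apply to the affine cones over these Grassmannians.
\end{example}

\begin{example}
Let $d=3$, and let $C$ be reflexive of index one. Let $X$ be the minimal resolution of $\Proj R_C$, and assume that its boundary is a cycle of $b$ smooth rational curves. Put $a=K_X^2$, and let $c$ be the Euler number of the complement of the boundary. Expanding \eqref{eq:class} to second order on the total space of $K_X$ gives, for scalars $z$ and $\la$,
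\[
E_C(z\xi,\la\eta,\hbar)=\de(z,\la)\big(a\,\wp(z)+b\,\wp(\la)+c\,\wp(\hbar)\big),\qquad a+b+c=12.
\]
So the duality exchanges the degree with the number of boundary curves, and it preserves $c$. For the toric plane, $(a,b,c)=(9,3,0)$, and the dual has $(3,9,0)$. The quintic del Pezzo surface compactifies the cluster variety of type $A_2$. It is self-dual, with $(a,b,c)=(5,5,2)$.
\end{example}

\begin{remark}\label{rem:infinite}
The statement of Theorem~\ref{thm:main} makes sense for many cluster varieties of infinite type, with theta functions in place of cluster monomials. In view of \cite{RW22,LZZ23}, we expect it to hold in the locally acyclic case, but we do not prove this. Our argument needs finitely many chambers which fill $M_\bbR$, both in Proposition~\ref{prop:add} and in Lemma~\ref{lem:freeze}.
\end{remark}

\end{document}
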